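\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}{Question}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\C{\mathcal{C}}
\def\O{\mathcal{O}}
\def\HH{\mathcal{H}}
\def\J{\mathcal{J}}
\def\bG{\mathbf{G}}
\def\bT{\mathbf{T}}
\def\bB{\mathbf{B}}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Div}{Div}
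\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ch}{ch}

\title[Permutation bases of line bundles]{Permutation bases of line bundles on toric varieties over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study when the Grothendieck group of a smooth projective toric variety, taken over the splitting field, has a basis of line bundles permuted by the Galois group. Xie proved that it always does for surfaces. We prove this in every dimension after finitely many blow-ups along smooth invariant centers. In particular, every torsor under a torus has a compactification with such a basis. We also show that the blow-ups cannot be omitted, by constructing toric Fano varieties with no such basis. This answers a question of Xie in the negative.
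\end{abstract}
\maketitle

\section{Introduction}
Let $k$ be any field, let $T$ be an algebraic torus over $k$ with splitting field $l$, and put $G=\Gal(l/k)$. By a \textit{toric $T$-variety} we mean a normal geometrically irreducible $T$-variety $X$ containing a $T$-torsor as an open orbit. The variety $X_l$ is then given by a fan, on which $G$ acts.

\begin{defn}
A \textit{permutation $G$-basis of line bundles} is a $G$-stable $\Z$-basis of $K_0(X_l)$ whose elements are classes of line bundles on $X_l$.
\end{defn}

Let $X$ be smooth and projective. Merkurjev and Panin \cite{MP} showed that $K_0(X_l)$ is a direct summand of a permutation $G$-module and asked whether it is a permutation module. Using the classification of minimal toric surfaces, Xie \cite[Theorem 5.2]{Xie} proved that for surfaces there is even a permutation $G$-basis of line bundles. Such a basis gives an explicit decomposition of $X$ into central simple algebras in the Merkurjev--Panin motivic category $\C$, and so computes the higher K-theory of $X$ \cite[Theorem 6.5]{Xie}. The obstacles to extending her method to higher dimensions are described in \cite[Remark 5.3]{Xie}. Our first result shows that, up to blowing up, her theorem holds in all dimensions.

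\begin{theorem}[Theorem \ref{main}]\label{introA}
Let $X$ be a smooth projective toric $T$-variety over $k$ of any dimension. There is a finite chain $X'=X_r\to\cdots\to X_0=X$ of blow-ups along smooth $T$-invariant closed subschemes, defined over $k$, such that $K_0(X'_l)$ has a permutation $G$-basis of line bundles.
\end{theorem}

Hence every torsor under a torus has a smooth projective compactification to which Xie's decomposition applies, see Corollary \ref{motive}. The proof uses no classification of finite groups or of minimal models. We let the crystallographic group $M\rtimes G$ act on equivariant K-theory, where $M$ is the character lattice, and build the basis by induction on the dimension of the fixed spaces of its isotropy groups in $M_\R$.

One would like to have Theorem \ref{introA} with $X'=X$, as for surfaces. This would answer the question of Merkurjev and Panin together with the following one.

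\begin{ques}[{\cite[Remark 6.8]{Xie}}]\label{ques}
Suppose that $K_0(X_l)$ is a permutation $G$-module. Must it have a permutation $G$-basis of line bundles?
\end{ques}

Our second result is that the answer is no, so the blow-ups in Theorem \ref{introA} are necessary.

\begin{theorem}[Theorem \ref{counter}]\label{introB}
For every $n\geqslant 2586$ there is a smooth toric Fano variety $X$ of dimension $n$ over $\Q$, with a rational point, such that $K_0(X_l)$ is a permutation $G$-module but has no permutation $G$-basis of line bundles.
\end{theorem}

The example is the abelianization of a presentation of $\Gr(2,4)$ as a quotient by $\GL_{12}\times\GL_{50}$. We have no reason to think that its dimension is minimal, and we do not decide whether blow-ups are needed in dimensions $3\leqslant n\leqslant 2585$.

There are several earlier results in higher dimensions. Ballard, Duncan and McFaddin \cite{BDM} found Galois-stable full exceptional collections, and hence permutation bases, for toric Fano threefolds and some other families. Erman, Hanlon, Liu and Zheng \cite{EHLZ} showed that the Bondal--Thomsen line bundles form a permutation basis for the Cox category, whose Grothendieck group contains $K_0(X_l)$ as a summand. Gui, Qin, Shen and Xiong \cite{GQSX} proved that the rational cohomology of a smooth projective toric variety is a permutation representation. Wuebben \cite[Corollary 4.1]{Wue} proved that $K_0(X_l)$ is a permutation module whenever $X$ is Fano, with a basis that need not consist of line bundles. We use this last result only for the assertion in Theorem \ref{introB} that $K_0(X_l)$ is a permutation module.

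\subsection{Organization}
Section \ref{tv} recalls the equivariant K-theory of toric varieties. Section \ref{pm} introduces the permutation modules that we work with, and section \ref{bl} studies their behavior under blow-ups. Theorem \ref{introA} is proved in section \ref{k0}. Section \ref{ex}, which is independent of sections \ref{pm}--\ref{k0}, proves Theorem \ref{introB}.

\subsection{Notation}
For a split toric variety, $N$ and $M$ are the lattices of cocharacters and characters, $\Sigma$ is the fan, and $\Aut_\Sigma\subset\GL(N)$ is its automorphism group. A ray is identified with its primitive generator $v$, and $D_v$ is the corresponding divisor. For a cone $\sigma$, we write $\sigma(1)$ for its set of rays and $V(\sigma)$ for its orbit closure, which we call a \textit{stratum}. The stabilizer of an object $s$ in a group $\Pi$ is $\Pi_s$. For finite groups $H\subseteq H'$ and an $H$-invariant element $y$ of an $H'$-module, the \textit{transfer} is $\tr_H^{H'}y=\sum_{\gamma\in H'/H}\gamma y$.

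\section{Toric Varieties}\label{tv}
Until Theorem \ref{main}, $X$ is a split smooth projective toric variety of dimension $n$ with torus $T$, and $G$ is a subgroup of $\Aut_\Sigma$. We identify $M_\R$ with $N_\R$ by a $G$-invariant inner product.

\subsection{Equivariant \texorpdfstring{$K_0$}{K0} of split toric varieties}
Let $\Div(X)=\bigoplus_v\Z D_v$, and put $\dv(\theta)=\sum_v\<\theta,v\>D_v$ for $\theta\in M_\R$. The group $\Pi=M\rtimes G$ acts on $M_\R$ and on the set $\Div(X)$ by
\[(m,g)\theta=g\theta+m,\qquad (m,g)D=gD+\dv(m).\]
It acts on $\Sigma$ through $G$. The map $\theta\mapsto\fl{\theta}:=\sum_v\fl{\<\theta,v\>}D_v$ is $\Pi$-equivariant.

Write $K(X)$ for the $T$-equivariant Grothendieck ring, and $[D]$ for the class of $\O(D)$ with its natural linearization.

\begin{thm}[{\cite[\S6]{VV}}]\label{pres}
The ring $K(X)$ is the quotient of the group ring of $\Div(X)$ by the elements $\prod_{v\in I}(1-[-D_v])$, where $I$ runs over the sets of rays that do not span a cone. Restriction to the $T$-fixed points is injective on $K(X)$. The ring $K_0(X)$ is the quotient of $K(X)$ by the relations $[\dv(m)]=1$, $m\in M$.
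\end{thm}

Thus $K(X)$ is a $\Pi$-module with $\gamma[D]=[\gamma D]$, and the $G$-module $K_0(X)$ is its group of $M$-coinvariants. Neither depends on the base field. The presentation also gives a $\Z$-basis of $K(X)$:
\[e_{\sigma,a}=\prod_{v\in\sigma(1)}([a_vD_v]-1),\qquad \sigma\in\Sigma,\quad a\in(\Z\setminus 0)^{\sigma(1)}.\]

Let $I_\sigma$ be the $T$-equivariant Grothendieck group of $V(\sigma)$. Push-forward identifies it with the ideal of $K(X)$ generated by $\prod_{v\in\sigma(1)}(1-[-D_v])$, which is the span of the $e_{\tau,a}$ with $\tau\supseteq\sigma$. Write $D|_\sigma\in I_\sigma$ for the restriction of $[D]$. To give $D|_\sigma$ is the same as to give the coefficients of $D$ on the \textit{star} of $\sigma$, that is, on the rays of the cones containing $\sigma$. We call the coefficients on $\sigma(1)$ the \textit{weight} of $D|_\sigma$.

The toric variety $V(\sigma)$ has character lattice $M\cap\sigma^\perp$, and $K(V(\sigma))$ is the part of $I_\sigma$ of weight zero. Setting $\Pi(\sigma)=(M\cap\sigma^\perp)\rtimes G_\sigma$, we get
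\begin{equation}\label{ind}
Q_\sigma:=\bigoplus_{\tau\in G\sigma}I_\tau=\Ind_{\Pi(\sigma)}^{\Pi}K(V(\sigma)).
\end{equation}

\subsection{Strict actions}
\begin{defn}
The action of $G$ is \textit{strict} if no cone has two distinct rays in the same $G$-orbit.
\end{defn}

The barycentric subdivision of $\Sigma$ corresponds to blowing up all the fixed points, then the strict transforms of all the invariant curves, and so on. Each center is smooth and $G$-stable. The action on this subdivision is strict, because the rays of one of its cones come from cones of $\Sigma$ of different dimensions.

Until Theorem \ref{main} we assume that the action is strict. If $\sigma$ and $g\sigma$ are faces of a common cone, then $g$ fixes $\sigma$ pointwise. Therefore distinct conjugates of $V(\sigma)$ are disjoint, $G_\sigma$ acts faithfully and strictly on the fan of $V(\sigma)$, and the fixed space of any subgroup of $G$ is a union of cones. By a \textit{blow-up} we will mean the blow-up of an orbit $G\sigma$ with $\dim\sigma\geqslant2$, that is, of the union of the conjugates of $V(\sigma)$. The action remains strict after a blow-up.

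\section{Permutation Modules}\label{pm}
Let $\HH=\{\Pi_\theta:\theta\in M_\R\}$. These finite groups are exactly the pointwise stabilizers of the nonempty affine subspaces of $M_\R$. The \textit{rank} of $H\in\HH$ is $\rk H=\dim M_\R^H$. The family $\HH$ is closed under intersection, and $H'\subsetneq H$ in $\HH$ implies $\rk H'>\rk H$.

For $H=\Pi_\theta$ and $\sigma\in\Sigma$, the group $H_\sigma$ is the pointwise stabilizer of $\theta+\R\sigma$. So it belongs to $\HH$ and has rank at least $\dim\sigma$. The cones with $H_\sigma=H$ form a complete fan $\Sigma^H$ in a subspace of dimension $\rk H$. Note that $H$ fixes the divisor $\fl\theta$.

\begin{defn}
A $\Pi$-set $S$ is \textit{admissible} if it has finitely many orbits and all its stabilizers lie in $\HH$. It has \textit{rank $\geqslant c$} if all its stabilizers do. We use the same words for the module $\Z[S]$. Let $\J_c$ be the class of homomorphisms of $\Pi$-modules that factor through an admissible module of rank $\geqslant c$.
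\end{defn}

The class $\J_c$ is a two-sided ideal and $\J_{n+1}=0$. For $H\in\HH$ and an $H$-module $A$, define the following variant of the Brauer quotient:
\[A\<H\>=A^H\Big/\sum_{H'\in\HH,\ H'\subsetneq H}\tr_{H'}^HA^{H'}.\]
The invariants of a permutation module are spanned by orbit sums, and $\HH$ is closed under intersection. Hence, for admissible $S$, a $\Pi$-homomorphism $\Z[S]\to A$ lies in $\J_c$ if and only if the image of each $s$ is a sum of transfers $\tr_H^{\Pi_s}y$, with $H\in\HH$ of rank $\geqslant c$ and $y\in A^H$. Modulo $\J_{c+1}$, only the terms with $\rk H=c$ matter, and only through the class of $y$ in $A\<H\>$.

Order the $G$-orbits of rays. This orders the rays of each cone in a $G$-invariant way. Alternating sums of inclusions, followed by the rank map, give a complex of $\Pi$-modules
\begin{equation}\label{cx}
0\to R_n\to\cdots\to R_1\to R_0=K(X)\to\Z\to0,\qquad R_j=\bigoplus_{\dim\tau=j}I_\tau.
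\end{equation}

\begin{lem}\label{local}
Let $H\in\HH$ and let $D$ be an $H$-fixed divisor.
\begin{enumerate}
\item The group $K(X)\<H\>$ is generated by the classes $[D+\Delta]$, where $\Delta$ is supported on the rays of a single cone of $\Sigma^H$.
\item If $D'$ is $H$-fixed and agrees with $D$ on the rays of $\Sigma^H$, then $[D']=[D]$ in $K(X)\<H\>$.
\item The complex \eqref{cx} is contractible as a complex of $H$-modules.
\end{enumerate}
\end{lem}
\begin{proof}
The group $H$ permutes the basis $[D]e_{\sigma,a}$ of $K(X)$, with stabilizers $H_\sigma$. So $K(X)\<H\>$ is generated by the basis elements with $\sigma\in\Sigma^H$. Expanding them gives (1).

For (2), write $D'-D=\sum a_vD_v$. Then $[D']=\sum_\sigma[D]e_{\sigma,a|_{\sigma(1)}}$, summed over the cones whose rays all have $a_v\neq0$. The terms with $\sigma\neq0$ are permuted by $H$ without fixed points.

For (3), the basis exhibits $R_\bullet$ as the direct sum of $\Z\cdot[D]$ and of one copy of the augmented chain complex of the simplex $\sigma(1)$ for each pair $(\sigma,a)$ with $\sigma\neq0$. Coning off to the first ray contracts these complexes compatibly with $H$.
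\end{proof}

The next lemma is an equivariant form of the summand theorem of \cite{MP}, see also \cite{EHLZ}. The formula in its proof is the K-theoretic counterpart of the resolution of the diagonal in \cite{HHL}.

\begin{lem}\label{summand}
The $\Pi$-module $K(X)$ is a direct summand of an admissible module.
\end{lem}
\begin{proof}
The hyperplanes $\<\theta,v\>=j$, for rays $v$ and $j\in\Z$, divide $M_\R$ into bounded relatively open faces. Let $\Phi$ be the set of faces, and let $\theta_z$ be the barycenter of $z\in\Phi$. Since $\Pi_z=\Pi_{\theta_z}$, the set $\Phi$ is admissible. Let $\chi_0(y)$ be the multiplicity of the trivial character in the equivariant Euler characteristic of $y\in K(X)$. Define $\Pi$-homomorphisms $K(X)\to\Z[\Phi]\to K(X)$ by
\[y\mapsto\sum_z(-1)^{\dim z}\chi_0\big(y\cdot[\fl{-\theta_z}]\big)\,z,\qquad z\mapsto[\fl{\theta_z}].\]
The sum is finite, because translating $z$ by $m$ multiplies the Euler characteristic by the corresponding character. We claim that the composite is the identity.

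Classes of ample divisors generate $K(X)$ as a group. Indeed, given $D$, choose $A$ with $D+jA$ ample for all $j\geqslant1$. For each maximal cone $\sigma$, choose $m_\sigma\in M$ such that $\dv(m_\sigma)$ agrees with $A$ on $\sigma(1)$. Then $[D]\prod_\sigma([A]-[\dv(m_\sigma)])=0$ by restriction to the fixed points. Dividing by the constant term of the product expresses $[D]$ through ample classes.

So let $D=\sum a_vD_v$ be ample. The round-down of the ample $\Q$-divisor $D-\dv(\theta_z)$ has no higher cohomology \cite[Theorem 9.3.5]{CLS}. Hence $\chi_0([D+\fl{-\theta_z}])$ is $1$ if $z$ lies in the polytope $P=\{\theta:\<\theta,v\>\leqslant a_v\text{ for all }v\}$, and is $0$ otherwise. The composite therefore sends $[D]$ to $\sum_{z\subseteq P}(-1)^{\dim z}[\fl{\theta_z}]$.

Restrict this class to the fixed point of a maximal cone $\sigma$. The result is a Laurent polynomial in the $[D_v]$, $v\in\sigma(1)$. For $b\in\Z^{\sigma(1)}$, the sum of its coefficients at exponents $\geqslant b$ is the Euler characteristic of the compact convex set
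\[P\cap\{\theta:\<\theta,v\>\geqslant b_v\text{ for }v\in\sigma(1)\}.\]
This set contains the vertex of $P$ corresponding to $\sigma$ if all $b_v\leqslant a_v$, and is empty otherwise. So the Laurent polynomial is $\prod_{v\in\sigma(1)}[D_v]^{a_v}$, which is the restriction of $[D]$.
\end{proof}

\section{Blow-ups}\label{bl}
\begin{defn}
We call $X$ \textit{good} if $K(X)$ has a $\Pi$-stable basis of classes $[D]$ which is an admissible $\Pi$-set, and in which each $H\in\HH$ of rank $0$ fixes exactly one element. A stratum $V(\sigma)$ is good if it is good for the action of $G_\sigma$.
\end{defn}

A point is good. If $X$ is good, taking $M$-coinvariants gives a permutation $G$-basis of line bundles for $K_0(X)$. If $V(\sigma)$ is good, then \eqref{ind} gives a $\Pi$-stable basis $B_\sigma$ of $Q_\sigma$. Each $b\in B_\sigma$ is the class of an equivariant line bundle on $V(\tau(b))$ for some $\tau(b)\in G\sigma$.

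\begin{lem}\label{induced}
Let $V(\sigma)$ be good and let $c=\dim\sigma$.
\begin{enumerate}
\item The set $B_\sigma$ is admissible of rank $\geqslant c$. There is a $\Pi$-equivariant choice of lifts $\tilde b\in\Div(X)$ with $\tilde b|_{\tau(b)}=b$.
\item Let $H\in\HH$ have rank $c$, with $\sigma\in\Sigma^H$. For each $a\in\Z^{\sigma(1)}$, exactly one element $b=b(H,\sigma,a)$ of $B_\sigma\cap I_\sigma$ has weight $a$ and is fixed by $H$. Its stabilizer is $H$.
\item In \textup{(2)}, let $D$ be an $H$-fixed divisor with coefficients $a$ on $\sigma(1)$. Then $D|_\sigma=b$ in $Q_\sigma\<H\>$, and the lifts can be chosen so that $[\tilde b]=[D]$ in $K(X)\<H\>$.
\end{enumerate}
\end{lem}
\begin{proof}
If $(m,g)$ fixes a point $\theta$ and $g\in G_\sigma$, then $m=\theta-g\theta\in\sigma^\perp$. Thus $(\Pi_\theta)_\sigma=\Pi(\sigma)_\theta$.

(1) A basis element $b$ of $K(V(\sigma))$ has stabilizer $\Pi(\sigma)_\theta$ for some $\theta\in\sigma^\perp$. By the above, this group lies in $\HH$ and has rank $\geqslant c$. It fixes the divisor that agrees with $b$ on the star of $\sigma$ and with $\fl\theta$ elsewhere. Choose one such lift for each orbit.

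(2) After conjugating by an element of $M$, we may assume $a=0$. The space $M_\R^H$ is a translate of $\R\sigma$, so it meets $\sigma^\perp$ in a single point $\theta$. Both $H$ and $\Pi(\sigma)_\theta$ are the pointwise stabilizer of $\theta+\R\sigma$. Thus $H$ is an isotropy group of rank $0$ for $V(\sigma)$, and it fixes exactly one basis element. The stabilizer of this element contains $H$ and has rank $\geqslant c$, so it equals $H$.

(3) Let $\tilde b$ agree with $b$ on the star of $\sigma$ and with $D$ elsewhere. This divisor is fixed by $H$. Since $\sigma$ is maximal in $\Sigma^H$, the only rays of $\Sigma^H$ in the star are those of $\sigma$. Hence $\tilde b$ and $D$ agree on all rays of $\Sigma^H$. Apply Lemma \ref{local}(2) and restrict to $V(\sigma)$.
\end{proof}

Let $p:X'\to X$ be the blow-up of $G\sigma$, where $c=\dim\sigma$, and let $E_\tau$, $\tau\in G\sigma$, be the exceptional divisors. For $y\in I_\tau$, let $y^{(j)}\in K(X')$ be obtained by pulling $y$ back to $E_\tau$, twisting by $\O(jE_\tau)$ and pushing forward. The blow-up formula (\cite{Orl}, and \cite{BS} for stacks such as $[X/T]$) gives a decomposition of $\Pi$-modules
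\begin{equation}\label{blow}
K(X')=K(X)\oplus Q_\sigma^{(1)}\oplus\cdots\oplus Q_\sigma^{(c-1)},\qquad Q_\sigma^{(j)}\cong Q_\sigma .
\end{equation}
We omit $p^*$ from the notation. Since the $E_\tau$ are disjoint, for $I\subseteq G\sigma$ and $1\leqslant j<c$ we have
\begin{equation}\label{twist}
\Big[D+j\sum_{\tau\in I}E_\tau\Big]=[D]+\sum_{\tau\in I}\sum_{i=1}^j(D|_\tau)^{(i)}.
\end{equation}

\begin{lem}\label{strata}
Suppose that all strata of $X$ of dimension $<d$ are good. Let $X'\to X$ be a blow-up whose center has dimension $\leqslant d-2$. Then all strata of $X'$ in the exceptional locus are good, and so are the strict transforms of good strata not contained in the center. In particular, all strata of $X'$ of dimension $<d$ are good.
\end{lem}
\begin{proof}
First, a blow-up of a good variety along a good center is good. By \eqref{blow} and \eqref{twist}, it suffices to add to the old basis the classes $[\tilde b+jE_{\tau(b)}]$ for $b\in B_\sigma$ and $1\leqslant j<c$. These form an admissible set of rank $\geqslant2$, so no group of rank $0$ fixes any of them. The strict transform of a stratum is obtained from it by blowing up disjoint strata of dimension $\leqslant d-2$. This proves the assertion on strict transforms.

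A stratum in the exceptional locus is a projective bundle $P=\P(\mathcal L_0\oplus\cdots\oplus\mathcal L_r)$ over a stratum $Z$ of the center. The strata $P$ and $Z$ have the same stabilizer $G'$, and by strictness $G'$ fixes each ray of the fiber. If $r=0$, then $P=Z$. Otherwise let $D_0$ be the divisor of a ray of the fiber, and let $M_Z\subset M_P$ be the character lattices. The projective bundle theorem gives
\[K(P)=\bigoplus_{j=0}^r[jD_0]\cdot\Ind_{M_Z\rtimes G'}^{M_P\rtimes G'}K(Z).\]
This provides a stable basis of line bundles. It is admissible because $M_Z$ is saturated in $M_P$, so a point of $(M_Z)_\R$ has the same stabilizer in both groups. There are no isotropy groups of rank $0$, since $G'$ fixes a ray.
\end{proof}

\section{\texorpdfstring{$K_0$}{K0} of Toric Varieties}\label{k0}
In \S\ref{low} and \S\ref{high} we assume that $n\geqslant1$ and that all strata of $X$ other than $X$ itself are good. By Lemma \ref{strata}, this persists under blow-ups. We will show that finitely many blow-ups make $X$ good.

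After passing to the barycentric subdivision, we may also assume:
\begin{enumerate}
\item[$(*)$] For $H\in\HH$ and $\tau\in\Sigma^H$, some maximal cone of $\Sigma^H$ meets $\tau$ only in the origin.
\end{enumerate}
Indeed, $\Sigma^H$ is now a barycentric subdivision. So its rays can be colored with $\rk H$ colors, in such a way that each maximal cone has one ray of each color. Start with a maximal cone containing $\tau$ and, by crossing walls, replace the ray of each color once. The resulting cone has no ray in common with the first. Property $(*)$ persists under further subdivision.

\begin{defn}
A \textit{$c$-approximation} on $X$ is a triple $(S,L,F)$ such that:
\begin{itemize}
\item $S$ is an admissible $\Pi$-set in which each $H\in\HH$ of rank $0$ has exactly one fixed point;
\item $L:S\to\Div(X)$, $s\mapsto L_s$, is a $\Pi$-map;
\item $F:\Z[S]\to K(X)$ is an isomorphism of $\Pi$-modules with $F-f\in\J_c$, where $f(s)=[L_s]$.
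\end{itemize}
\end{defn}

Since $\J_{n+1}=0$, a variety with an $(n+1)$-approximation is good.

\subsection{Isotropy groups of rank at most one}\label{low}
Blow-ups only add basis elements of rank $\geqslant2$, so those of ranks $0$ and $1$ must be chosen correctly at the outset.

Call $\theta$ a \textit{special point} if $\rk\Pi_\theta=0$. Call $\ell=M_\R^H$ a \textit{special line} if $H\in\HH$ has rank $1$. Distinct special lines meet only at special points. The fan $\Sigma^H$ of a special line has two rays $\pm v$, parallel to $\ell$. A point $\theta\in\ell$ is \textit{marked} if $\<\theta,v\>\in\frac12\Z$.

\begin{lem}\label{line}
There are increasing homeomorphisms $h_\ell:\ell\to\ell$, one for each special line and compatible with the action of $\Pi$, that send special points to marked points.
\end{lem}
\begin{proof}
Let $m_0$ generate the group of translations in $M$ that preserve $\ell$, and put $d=|\<m_0,v\>|$. The circle $\ell/\Z m_0$ has $2d$ marked points. Consider the $\Pi$-invariant function
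\[w(\theta)=\sum_{u\in Gv}\cos 2\pi\<\theta,u\>.\]
Its gradient at $\theta$ is fixed by the linear parts of $\Pi_\theta$, so it vanishes at special points. As $m_0$ is proportional to $v$, the Cauchy--Schwarz inequality gives $|\<m_0,u\>|\leqslant d$ for $u\in Gv$, with equality only for $u=\pm v$. So $w$ restricts to a trigonometric polynomial of degree exactly $d$ on $\ell/\Z m_0$. Its derivative has at most $2d$ zeros. Hence this circle has at most $2d$ special points.

The stabilizer $\Pi_\ell$ acts on the coordinate $t=\<\theta,v\>$ by maps $t\mapsto\pm t+j$ with $j\in\Z$. The quotient $\ell/\Pi_\ell$ is a circle or an interval, and in the second case its endpoints are both special and marked. All other points have the same number of preimages in $\ell/\Z m_0$. Thus $\ell/\Pi_\ell$ has no more special points than marked points. Choose an orientation-preserving homeomorphism of $\ell/\Pi_\ell$ sending the former to the latter, and lift it to a $\Pi_\ell$-equivariant homeomorphism of $\ell$. Do this for one line in each orbit and transport by $\Pi$.
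\end{proof}

The function $w$ is a real form of a mirror potential. Critical points of such potentials also underlie the arguments of \cite{GQSX} and \cite{Wue}.

\begin{prop}\label{start}
After finitely many blow-ups, $X$ has a $2$-approximation.
\end{prop}
\begin{proof}
\textit{Step 1: the divisors.} Let $\Lambda\subseteq M_\R$ be the union of the special points and lines. Make it a graph whose vertices are the special points and the preimages of the marked points under the $h_\ell$. For a vertex $\theta$ and a ray $u$, define the coefficient of $D_u$ in $L_\theta$ to be
\[\fl{\<h_\ell(\theta),u\>}\ \text{ if }\ell=\theta+\R u\text{ is a special line},\qquad \fl{\<\theta,u\>}\ \text{ otherwise}.\]
The map $\theta\mapsto L_\theta$ is $\Pi$-equivariant.

An invariant triangulation shows that $M_\R$ is obtained from $\Lambda$ by attaching finitely many orbits of cells, with stabilizers in $\HH$ of rank $\geqslant2$. By equivariant cellular approximation, $M_\R$ is $\Pi$-homotopy equivalent to a $\Pi$-CW complex made of the graph $\Lambda$ and such cells. Let $C_\bullet$ be its cellular chain complex and $S$ its set of vertices. Extend $L$ equivariantly to $S$ in any way. Each group of rank $0$ fixes exactly one element of $S$. Moreover, $C_\bullet\to\Z\to0$ is contractible over each $H\in\HH$, because $M_\R$ is $H$-contractible.

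\textit{Step 2: comparison.} We use the usual comparison argument for Bredon resolutions \cite{Bre}. Each $C_j$ is a sum of modules $\Z[\Pi/H]$ with $H\in\HH$, and the $H$-invariants of \eqref{cx} are exact by Lemma \ref{local}(3). So $f:C_0\to R_0$ extends to a $\Pi$-equivariant chain map $\phi:C_\bullet\to R_\bullet$. The cone of $\phi$ is bounded and has exact $H$-invariants for all $H\in\HH$. Its terms are summands of admissible modules, by Lemmas \ref{summand} and \ref{induced}(1). Therefore the cone is contractible over $\Pi$.

\textit{Step 3: the edges.} Let $e$ be an edge on $\ell=M_\R^H$. There are a unique ray $v$ of $\Sigma^H$ and a unique $j\in\Z$ such that $h_\ell(e)$ is the segment $j-\frac12\leqslant\<\theta,v\>\leqslant j$. Orient $e$ towards the end corresponding to $j$, and let $D$ be the divisor assigned to that end. By Lemma \ref{induced}(2), the map $e\mapsto b(H,v,j)$ is a $\Pi$-bijection from the edges of $\Lambda$ onto the basis elements of $R_1$ whose stabilizers have rank $1$.

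The coefficients of $(D_v,D_{-v})$ are $(j-1,-j)$ at the start of $e$ and $(j,-j)$ at its end. By Lemma \ref{local}(2),
\[\partial\phi(e)=f(\partial e)=[D]-[D-D_v]=\partial(D|_v)\quad\text{in }R_0\<H\>.\]
Now $R_2\<H\>=0$, since $R_2$ has rank $\geqslant2$. So $R_1\<H\>\to R_0\<H\>$ is injective by Lemma \ref{local}(3). Together with Lemma \ref{induced}(3), this gives $\phi(e)=D|_v=b(H,v,j)$ in $R_1\<H\>$.

\textit{Step 4: cancellation.} Let $P$ be the permutation module on the edges of $\Lambda$. By Step 3, it is a summand of both $C_1$ and $R_1$, with complements of rank $\geqslant2$. The component $P\to P$ of $\phi$ has the form $1+\beta\alpha$, with $\alpha:P\to P'$, $\beta:P'\to P$ and $P'$ admissible of rank $\geqslant2$. Add the identity map of $P'$ to the cone of $\phi$ in degrees $2$ and $1$. The endomorphisms
\[\begin{pmatrix}1+\beta\alpha&0\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&-\beta\\\alpha&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\0&1+\alpha\beta\end{pmatrix}\]
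of $P\oplus P'$ differ by elementary row and column operations. So we can cancel the two copies of $P$.

What remains is a contractible complex with $K(X)$ in degree $0$ and a summand $\Z[S]$ in degree $1$, on which the differential is $f$. All its other summands are admissible of rank $\geqslant2$. The sum of the differential and a contraction is an isomorphism from its odd part to its even part:
\[F_0:\Z[S]\oplus A'\to K(X)\oplus A.\]
Here $A$ and $A'$ are admissible of rank $\geqslant2$, and the component $\Z[S]\to K(X)$ is $f$.

For each orbit $\Pi/H$ in the basis of $A$, blow up the orbit of a maximal cone of the current fan $\Sigma^H$. By \eqref{blow} and Lemma \ref{induced}, the resulting variety has $K(X')\cong K(X)\oplus A\oplus A''$, with $A''$ admissible of rank $\geqslant2$. Add the bases of $A'$ and $A''$ to $S$, and extend $L$ to them equivariantly in any way. Then $F=F_0\oplus1_{A''}$ gives a $2$-approximation on $X'$.
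\end{proof}

\subsection{Isotropy groups of higher rank}\label{high}
We now remove the error $F-f$ one term at a time, by twisting with exceptional divisors. This is a geometric version of Higman's linearization trick.

\begin{prop}\label{step}
Let $2\leqslant c\leqslant n$. If $X$ has a $c$-approximation, then after finitely many blow-ups it has a $(c+1)$-approximation.
\end{prop}
\begin{proof}
Let $(S,L,F)$ be a $c$-approximation. We write $\equiv$ for congruence modulo $\J_{c+1}$.

Take $s\in S$, a subgroup $H\subseteq\Pi_s$ in $\HH$ of rank $c$, and an $H$-fixed divisor $D$. Let $\delta(s,H,D):\Z[S]\to K(X)$ be the $\Pi$-homomorphism that sends $s$ to $\tr_H^{\Pi_s}[D]$ and vanishes on the other orbits. Call it \textit{elementary} if $D$ and $L_s$ agree on the rays of some maximal cone of $\Sigma^H$, and call such a cone a \textit{witness}. Lemma \ref{local}(1), applied to the divisors $L_s$, and property $(*)$ give
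\begin{equation}\label{error}
F-f\equiv\sum_i\varepsilon_i\delta_i,\qquad\varepsilon_i=\pm1,\quad\delta_i\text{ elementary}.
\end{equation}
We show how to delete a negative term, and how to replace a positive term by two negative terms. After finitely many such steps the sum is empty, which proves the proposition.

\textit{Extension to a blow-up.} Suppose that we blow up $G\sigma$, where $\dim\sigma=c$. Add to $S$ the set $B_\sigma\times\{1,\dots,c-1\}$, put $L_{(b,j)}=\tilde b+jE_{\tau(b)}$, and pull back the old divisors. Extend $F$ by $F=f$ on the new elements. By \eqref{blow} and \eqref{twist}, the extension is block triangular with invertible diagonal blocks, so it is an isomorphism. Relation \eqref{error} still holds, with the $\delta_i$ extended by zero. Any $c$-dimensional cone inside an old witness is again a witness.

Choose a witness for each term of \eqref{error}, and blow up each of their orbits once. Each chosen witness is divided into $c\geqslant2$ cones, which lie in distinct $G$-orbits by strictness. So we may assume that every term has witnesses in two different $G$-orbits.

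\textit{Treating one term.} Consider a term $\varepsilon\delta$, with $\delta=\delta(s,H,D)$ and witness $\sigma$. Let $a$ be the common coefficients of $D$ and $L_s$ on $\sigma(1)$, and let $b=b(H,\sigma,a)$. By Lemma \ref{induced}(3), we can choose the lifts so that
\begin{equation}\label{cong}
L_s|_\sigma=b\ \text{ in }Q_\sigma\<H\>,\qquad[\tilde b]=[D]\ \text{ in }K(X)\<H\>.
\end{equation}
Blow up $G\sigma$ and extend $(S,L,F)$ as above. The new element $t=(b,1)$ has stabilizer $H$, and $F(t)=[\tilde b]+b^{(1)}$.

Put $\delta'=\delta(t,H,\tilde b)$. Let $\nu$ be the endomorphism of $\Z[S]$ that sends $s$ to $\tr_H^{\Pi_s}t$ and vanishes on the other orbits. Define
\[F'=\big(F-(1+\varepsilon)\delta'\big)\circ(1+\nu).\]
This is an isomorphism, because the first factor is triangular with the same diagonal blocks as $F$, and $\nu^2=0$. Next change $L$ on the orbit of $s$ by setting
\[L'_s=L_s+\sum_{\gamma\in\Pi_s/H}E_{\gamma\sigma},\]
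and let $f'$ be the map defined by $L'$. The cones $\gamma\sigma$ are distinct, since $(\Pi_s)_\sigma$ contains $H$ and has rank $\geqslant c$, and so equals $H$. By \eqref{twist} and the definition of $F'$,
\[f'(s)=f(s)+\tr_H^{\Pi_s}(L_s|_\sigma)^{(1)},\qquad F'(s)=F(s)+\tr_H^{\Pi_s}\big(b^{(1)}-\varepsilon[\tilde b]\big).\]
Using \eqref{cong}, we obtain
\[F'-f'\equiv(F-f)-\varepsilon\delta-(1+\varepsilon)\delta'.\]

Every other term of \eqref{error} has a witness outside $G\sigma$. This is still a cone and no coefficient on it has changed, so the term is still elementary. The map $\delta'$ is elementary as well, since $L_t$ and $\tilde b$ differ only along $E_\sigma$. Thus the term $\varepsilon\delta$ has disappeared if $\varepsilon=-1$, and has been replaced by $-\delta'-\delta'$ if $\varepsilon=1$.
\end{proof}

\subsection{Toric varieties over \texorpdfstring{$k$}{k}}
We now drop the assumption on the strata.

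\begin{prop}\label{allgood}
Every split smooth projective toric variety with a strict action of $G$ becomes good after finitely many blow-ups.
\end{prop}
\begin{proof}
We show by induction on $d$ that all strata of dimension $\leqslant d$ can be made good. This is clear for $d=0$. Suppose that all strata of dimension $<d$ are good, and let $V(\tau)$ be a stratum of dimension $d$ that is not good. By Propositions \ref{start} and \ref{step}, it becomes good after finitely many blow-ups for the group $G_\tau$.

Each of these is the blow-up of the $G_\tau$-conjugates of a stratum $V(\sigma)\subset V(\tau)$ of dimension $\leqslant d-2$. It is induced by the blow-up of $G\sigma$ in $X$. Indeed, if $V(g\sigma)$ meets $V(\tau)$, then $g\tau$ and $\tau$ lie in a common cone, so $g\in G_\tau$. By Lemma \ref{strata}, these blow-ups keep all strata of dimension $<d$ good, and together they reduce the number of orbits of $d$-dimensional strata that are not good. Repeat until there are none.
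\end{proof}

\begin{thm}\label{main}
Let $X$ be a smooth projective toric $T$-variety over $k$ with splitting field $l$, and let $G=\Gal(l/k)$. There is a finite chain $X'=X_r\to\cdots\to X_0=X$ of blow-ups along smooth $T$-invariant closed subschemes, defined over $k$, such that $K_0(X'_l)$ has a permutation $G$-basis of line bundles.
\end{thm}
\begin{proof}
The group $G$ embeds in the automorphism group of the fan of $X_l$, and its Galois action permutes the strata accordingly. Take the barycentric subdivision and apply Proposition \ref{allgood}. Each center is a $G$-stable disjoint union of strata, so it descends to $k$. By Theorem \ref{pres}, the Galois action on $K_0(X'_l)$ is determined by the permutation of the invariant divisors. So it is the action on the $M$-coinvariants of $K(X'_l)$, which have a permutation basis of line bundles because $X'_l$ is good.
\end{proof}

\begin{cor}\label{motive}
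Every $T$-torsor over $k$ has a smooth projective equivariant compactification $X'$ such that $K_0(X'_l)$ has a permutation $G$-basis of line bundles. Let $\mathcal L_1,\dots,\mathcal L_t$ represent its orbits, let $\pi:X'_l\to X'$ be the projection, and put $A_i=\End(\pi_*\mathcal L_i)$. Then $X'\cong\prod_iA_i$ in $\C$, and $K_q(X')\cong\prod_iK_q(A_i)$ for all $q\geqslant0$.
\end{cor}
\begin{proof}
The torus $T$ has a smooth projective equivariant compactification \cite{CHS}. Twist it by the torsor and apply Theorem \ref{main}. The last sentence follows from \cite[Theorem 6.5 and Corollary 6.9]{Xie}.
\end{proof}

\section{Toric Varieties without a Permutation Basis of Line Bundles}\label{ex}
By Theorem \ref{pres}, we may compute over $\CC$.

\subsection{Construction}
Let $U=\CC^{12}$, $W=\CC^{50}$ and $\bG=\GL(U)\times\GL(W)$. Let $\bT$ be the diagonal torus and $G=S_{12}\times S_{50}$ the Weyl group. Consider the representation
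\[V=\Hom(\CC^4,U)\oplus\Hom(\CC^4\oplus U^4,W)\]
of dimension $2648$, with $\bG$ acting trivially on $\CC^4$. Write $u_i$ and $w_j$ for the weights of $U$ and $W$, and put $u=\sum u_i$, $w=\sum w_j$. The weights of $V$ are $u_i$, $w_j$ and $w_j-u_i$, each with multiplicity $4$. Their sum is $\omega=52w-196u$. Let $Z$ be the GIT quotient of $V$ by $\bT$ for the character $\omega$. It is a toric quiver variety of the kind studied in \cite{AH}.

\begin{lem}\label{fano}
The variety $Z$ is a smooth toric Fano variety of dimension $2586$, and $G$ acts faithfully on its fan.
\end{lem}
\begin{proof}
The weights are the edge vectors of a connected acyclic directed graph with vertices $0,u_i,w_j$. As there are no directed cycles, $Z$ is projective.

A hyperplane spanned by weights is given by the vanishing of the sum of the coordinates over a nonempty set of vertices other than $0$. If this set has $i$ vertices of the first kind and $j$ of the second, then the sum for $\omega$ is $4(13j-49i)$. This is nonzero because $i\leqslant12$. So the weights of the nonzero coordinates of a semistable point have full rank. They include a spanning tree, which is a basis of the character lattice. Thus $\bT$ acts freely on the semistable locus, and $Z$ is smooth of dimension $2648-62$.

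The ample line bundle given by $\omega$ is anticanonical, since $\omega$ is the sum of the weights. Finally, $G$ permutes the coordinates of $V$ and fixes $\omega$, so it acts on the fan. The character lattice of $Z$ is the cycle lattice of the graph, and $G$ already acts faithfully on the cycles formed by two parallel edges.
\end{proof}

We next compute the quotient by the whole group $\bG$. The representation $V$ was obtained by a reflection functor \cite{BGP}, chosen so that the classes of both tautological bundles are divisible in $K_0$.

\begin{lem}\label{grass}
The $\bG$-semistable locus $V^\circ\subset V$ for $\omega$ is a principal $\bG$-bundle over $Y=\Gr(2,4)$. Let $\mathcal E$ be the universal subbundle on $Y$, and let $\mathcal U,\mathcal W$ be the bundles associated with $U,W$. Then in $K_0(Y)$,
\[\mathcal U=4\mathcal E+4,\qquad\mathcal W=15\mathcal E+20.\]
\end{lem}
\begin{proof}
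Let $(x,\psi)\in V$ with $\psi$ surjective, and let $E\subset\CC^4\oplus U^4$ be its $2$-dimensional kernel. The four projections $E\to U$ and the map $x$ give a map $\mu:E^4\oplus\CC^4\to U$. Let $V^1$ be the open set where $\psi$ is surjective, $E\to\CC^4$ is injective, and $\mu$ is bijective. A point of $V^1$ amounts to a plane $E\subset\CC^4$, an isomorphism $\mu$, and an isomorphism $(\CC^4\oplus U^4)/E\to W$. So $V^1\to Y$ is a principal $\bG$-bundle, with $\mathcal U\cong\mathcal E^4\oplus\O^4$ and $\mathcal W\cong(\O^4\oplus\mathcal U^4)/\mathcal E$. It remains to show that $V^1=V^\circ$.

The maximal minors of $\psi$ are the Pl\"ucker coordinates of $E$. Those corresponding to $\bigwedge^2\CC^4$ are semi-invariants $p_1,\dots,p_6$ of weight $w-4u$. The determinant of $\mu$ is a polynomial in $x$ and the Pl\"ucker coordinates, of degree $4$ in the latter. It defines a semi-invariant $q$ on $V$ of weight $u+4(w-4u)$. The set $V^1$ is the union of the sets $qp_i\neq0$, and $q^{12}p_i^4$ has weight $\omega$. Hence $V^1\subseteq V^\circ$.

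Conversely, let $h$ be a semi-invariant of weight $j\omega$ with $j>0$. On $V^1$, the quotient $h/q^{12j}$ is a section of $\O_Y(4j)$, so it is a form of degree $4j$ in the $p_i$. Therefore $h$ vanishes outside $V^1$.
\end{proof}

Call a class in $K_0(Y)$ \textit{irreducible} if it is the class of the bundle associated with an irreducible representation of $\bG$. Part (2) of the next lemma is due to Ellingsrud and Str{\o}mme \cite{ES}; we recall the argument.

\begin{lem}\label{abel}
\textup{(1)} There is a surjection $\kappa:K_0(Z)\to K_0(Y)$ with $\kappa(gy)=\sgn(g)\kappa(y)$ for $g\in G$. It sends each line bundle to zero or, up to sign, to an irreducible class.

\textup{(2)} The sign character has multiplicity at most $6$ in $K_0(Z)\otimes\Q$.
\end{lem}
\begin{proof}
Let $\bB\supset\bT$ be a Borel subgroup and let $\rho=(11,\dots,0;49,\dots,0)$.

(1) The open subset $V^\circ/\bT$ of $Z$ is an affine space bundle over the flag bundle $V^\circ/\bB$, so the two have the same $K_0$. Define $\kappa$ by restricting to $V^\circ/\bT$, twisting by the character $-\rho$, and pushing forward from $V^\circ/\bB$ to $Y$. Every line bundle on $Z$ comes from a character $\lambda$ of $\bT$. By the Borel--Weil--Bott theorem, for the appropriate choice of $\bB$, its image is associated with the virtual character
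\[\sum_g\sgn(g)e^{g\lambda}\Big/\sum_g\sgn(g)e^{g\rho}.\]
This is zero or an irreducible character up to sign, and it is alternating in $\lambda$. Line bundles generate $K_0(Z)$, so $\kappa$ transforms as stated. All irreducible classes occur, and they generate $K_0(Y)$ because $K_0^\bG(V)\to K_0^\bG(V^\circ)$ is onto.

(2) Let $A$ be the polynomial ring over $\Q$ in the $u_i$ and $w_j$, and let $\Delta\in A$ be the product of the positive roots. The rational Chow rings of $Z$ and $Y$ are quotients $A/I$ and $A^G/J$. By the Hilbert--Mumford criterion, $V\setminus V^\circ$ is a finite union of sets $\bG V'$, where $V'$ is a $\bB$-stable linear subspace of $\bT$-unstable points. So $J$ is spanned by the push-forwards along the proper maps $\bG\times^\bB V'\to V$. Up to sign, these are
\[\Delta^{-1}\sum_g\sgn(g)\,g(a[V']),\qquad a\in A.\]
Since $[V']\in I$, we get $\Delta J\subseteq I$. The alternating elements of $A$ form $\Delta A^G$. Hence multiplication by $\Delta$ maps the $6$-dimensional space $A^G/J$ onto the sign part of $A/I\cong K_0(Z)\otimes\Q$.
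\end{proof}

\subsection{Irreducible classes on the Grassmannian}
Let $\sigma_2,\sigma_{1,1}$ be the Schubert classes of codimension $2$ on $Y$, and define
\[\varphi(y)=\int_Y\ch_2(y)\,(\sigma_2-\sigma_{1,1}),\qquad y\in K_0(Y).\]
Products of two divisors are orthogonal to $\sigma_2-\sigma_{1,1}$. So $\varphi$ takes integer values and vanishes on line bundles. We have $\varphi(\mathcal E)=1$, and a computation with Chern roots gives
\begin{equation}\label{der}
\varphi(yy')=\rk(y)\varphi(y')+\rk(y')\varphi(y),\qquad\varphi\big(\textstyle\bigwedge^j\mathcal F\big)=\binom{\rk\mathcal F-2}{j-1}\varphi(\mathcal F).
\end{equation}
An element of $K_0(Y)\cong\Z^6$ is \textit{primitive} if it is not divisible by any integer greater than $1$.

\begin{prop}\label{prim}
If $y\in K_0(Y)$ is irreducible and primitive, then $\varphi(y)$ is even. In particular, such classes do not generate $K_0(Y)$.
\end{prop}
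\begin{proof}
Suppose that $\varphi(y)$ is odd. After twisting by a line bundle, $y=y_1y_2$, where $y_1$ is a Schur functor of $\mathcal U$ and $y_2$ is the Schur functor of $\mathcal W$ for a partition $\lambda$. A Schur functor is an integer polynomial in exterior powers. Since $\varphi(\mathcal U)=4$, it follows from \eqref{der} that $\varphi(y_1)$ is even. So $\varphi(y_2)$ is odd. Also $y_2$ is primitive. Let $r=\rk y_2$.

\textit{The size $|\lambda|$ is odd.} Modulo $2$, the bundle $\bigwedge^j\mathcal W$ has $\varphi=15\binom{48}{j-1}\equiv0$ for $j$ even, and rank $\binom{50}{j}\equiv0$ for $j$ odd. A product of exterior powers of even total degree has either no factor of odd degree or at least two. In both cases \eqref{der} shows that $\varphi$ is even on it.

\textit{The rank $r$ is prime to $5$.} Since $\dim Y=4$, the fifth power of a class of rank zero vanishes. So every fifth power in $K_0(Y)$ is congruent to an integer modulo $5$. Now $\mathcal W=5(3\mathcal E+4)$ gives
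\[\sum_j{\textstyle\bigwedge^j}\mathcal W\,t^j=\Big(\sum_j{\textstyle\bigwedge^j}(3\mathcal E+4)\,t^j\Big)^5.\]
Hence each $\bigwedge^j\mathcal W$ is congruent to an integer modulo $5$, and $y_2\equiv r$ modulo $5K_0(Y)$. As $y_2$ is primitive, $5\nmid r$.

\textit{A lower bound for $r$.} The determinant of the representation of $\GL(W)$ with highest weight $\lambda$ is a power of $\det$, so $50$ divides $|\lambda|r$. By the last two paragraphs, $|\lambda|=50a+25$ for some $a$. The smallest dominant weight of this size has $25$ entries $a+1$ and $25$ entries $a$. It occurs in the representation, with all its permutations. Therefore
\[r\geqslant\binom{50}{25}>10^{14}.\]

\textit{An upper bound for $r$.} The binomial formula of Okounkov and Olshanski \cite[Theorems 5.1 and 11.1]{OO} states that
\[s_\lambda(1+x_1,\dots,1+x_{50})=r\sum_\mu\frac{s^*_\mu(\lambda)\,s_\mu(x_1,\dots,x_{50})}{\prod_{(i,j)\in\mu}(50+j-i)},\]
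where $\mu$ runs over partitions with at most $50$ parts, $s_\mu$ is the Schur polynomial, and the values $s^*_\mu(\lambda)$ of the shifted Schur polynomials are integers. Let the $1+x_i$ be the K-theoretic Chern roots of $\mathcal W$. The elementary symmetric functions of the $x_i$ are then the classes $\gamma^j(\mathcal W-50)$. So $s_\mu(x)$ lies in the $|\mu|$-th step of the $\gamma$-filtration of $K_0(Y)$, and it vanishes for $|\mu|>4$. For $|\mu|\leqslant4$ the denominator divides
\[d=50^2(50^2-1)(50^2-4)(50^2-9).\]
Hence $dy_2\in rK_0(Y)$. Since $y_2$ is primitive, $r$ divides $d$. Thus $r<50^8<4\cdot10^{13}$, which contradicts the lower bound.
\end{proof}

\begin{thm}\label{counter}
Let $k$ be a field with a Galois extension $l/k$ with group $G=S_{12}\times S_{50}$, for example $k=\Q$. For every $n\geqslant2586$ there is a smooth toric Fano variety $X$ of dimension $n$ over $k$, with a rational point and splitting field $l$, such that $K_0(X_l)$ is a permutation $G$-module but has no permutation $G$-basis of line bundles.
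\end{thm}
\begin{proof}
Put $m=n-2586$, and let $G$ act trivially on $\P^m$. Take the split toric variety over $l$ with the fan of $Z\times\P^m$. Let $X$ be its quotient by $G$, acting both on the fan and on $l$. By Lemma \ref{fano}, $X$ is a smooth toric Fano variety over $k$ with splitting field $l$, and the identity of its torus is a rational point. By Wuebben's theorem \cite[Corollary 4.1]{Wue}, $K_0(X_l)$ is a permutation module.

Suppose that $K_0(X_l)=K_0(Z)\otimes K_0(\P^m)$ has a permutation $G$-basis of line bundles. Apply the surjection $\kappa\otimes1$ onto $K_0(Y\times\P^m)$, which is free of rank $6(m+1)$. A basis element fixed by an odd permutation maps to zero. The number of remaining orbits is the multiplicity of the sign character, which is at most $6(m+1)$ by Lemma \ref{abel}(2). The elements of one orbit have the same image up to sign. So the images of representatives of these orbits generate $K_0(Y\times\P^m)$, and therefore form a basis of it.

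By Lemma \ref{abel}(1), each element of this basis has the form $\pm y\boxtimes\O(j)$ with $y$ irreducible. Each such $y$ is primitive, since an element of a basis is not divisible. Restricting to $Y\times\{\mathrm{pt}\}$ shows that these classes $y$ generate $K_0(Y)$. This contradicts Proposition \ref{prim}.
\end{proof}

\begin{thebibliography}{GQSX26}
\bibitem[AH99]{AH} K. Altmann and L. Hille. Strong exceptional sequences provided by quivers. \textit{Algebr. Represent. Theory} 2 (1999).
\bibitem[BDM19]{BDM} M. Ballard, A. Duncan and P. McFaddin. On derived categories of arithmetic toric varieties. \textit{Ann. K-Theory} 4 (2019).
\bibitem[BGP73]{BGP} I. N. Bernstein, I. M. Gelfand and V. A. Ponomarev. Coxeter functors and Gabriel's theorem. \textit{Russian Math. Surveys} 28 (1973).
\bibitem[Bre67]{Bre} G. Bredon. \textit{Equivariant cohomology theories}. Lecture Notes in Math. 34, Springer, 1967.
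\bibitem[BS20]{BS} D. Bergh and O. Schn\"urer. Conservative descent for semi-orthogonal decompositions. \textit{Adv. Math.} 360 (2020).
\bibitem[CHS05]{CHS} J.-L. Colliot-Th\'el\`ene, D. Harari and A. Skorobogatov. Compactification \'equivariante d'un tore (d'apr\`es Brylinski et K\"unnemann). \textit{Expo. Math.} 23 (2005).
\bibitem[CLS11]{CLS} D. Cox, J. Little and H. Schenck. \textit{Toric varieties}. Grad. Stud. Math. 124, Amer. Math. Soc., 2011.
\bibitem[EHLZ25]{EHLZ} D. Erman, A. Hanlon, G. Liu and H. Zheng. The geometric Merkurjev--Panin conjecture for the Cox category. arXiv:2512.19112.
\bibitem[ES89]{ES} G. Ellingsrud and S. A. Str{\o}mme. On the Chow ring of a geometric quotient. \textit{Ann. of Math.} 130 (1989).
\bibitem[GQSX26]{GQSX} T. Gui, C. Qin, K. Shen and R. Xiong. Permutation representations on cohomology of toric varieties. arXiv:2609.06597.
\bibitem[HHL24]{HHL} A. Hanlon, J. Hicks and O. Lazarev. Resolutions of toric subvarieties by line bundles and applications. \textit{Forum Math. Pi} 12 (2024).
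\bibitem[MP97]{MP} A. Merkurjev and I. Panin. K-theory of algebraic tori and toric varieties. \textit{K-Theory} 12 (1997).
\bibitem[OO97]{OO} A. Okounkov and G. Olshanski. Shifted Schur functions. \textit{Algebra i Analiz} 9 (1997). arXiv:q-alg/9605042.
\bibitem[Orl92]{Orl} D. Orlov. Projective bundles, monoidal transformations, and derived categories of coherent sheaves. \textit{Izv. Ross. Akad. Nauk Ser. Mat.} 56 (1992).
\bibitem[VV03]{VV} G. Vezzosi and A. Vistoli. Higher algebraic K-theory for actions of diagonalizable groups. \textit{Invent. Math.} 153 (2003).
\bibitem[Wue26]{Wue} B. J. Wuebben. Fan symmetries and exceptional collections on toric Fano varieties. arXiv:2612.13018.
\bibitem[Xie18]{Xie} F. Xie. Toric surfaces over an arbitrary field. \textit{Pacific J. Math.} 296 (2018). arXiv:1610.06612.
\end{thebibliography}
\end{document}
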